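\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cK}{{\cal K}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}

\begin{document}

\begin{center}
{\large\bf Isovector transversity and T-odd PDFs from Drell-Yan processes\\
without a model of the deuteron}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the unpolarized and single-polarized Drell-Yan (DY) processes with $pp$, $pD$ and $DD$ collisions determine, in closed form, the ratio of transversity to the Boer-Mulders PDF for the flavor combinations $u-d$ and $\bar u-\bar d$. The same holds for the ratio of the Sivers and unpolarized PDFs. The inputs are leading-power factorization, charge symmetry of the deuteron, and non-degeneracy conditions that can be checked on the data. The formula holds to all orders in $\alpha_s$. It needs neither limiting kinematics, nor $u$ quark dominance, nor the neglect of strange quarks, and nuclear effects of any size cancel in it. With three or more flavors no other combination is determined by these cross-sections. We also prove that two-loop evolution removes the known ambiguity in the relative normalization of quarks and antiquarks. Thus the same processes fix, in principle, the isovector transversity itself, up to its sign and charge conjugation.
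\end{abstract}

\section{Introduction}

The subject of this paper is the information on transversity $h_1$, the Boer-Mulders PDF $h_1^\perp$ and the Sivers PDF $f_{1T}^\perp$ that is contained in the DY processes
\begin{equation}
H_1H_2\to l^+l^-X,\qquad H_1\,p^\uparrow\to l^+l^-X,\qquad H_{1,2}=p,D.
\label{proc}
\end{equation}
Unpolarized angular distributions in $pp$ and $pD$ collisions have been measured by E866 \cite{e866} and SeaQuest \cite{seaquest}, and colliding polarized protons and deuterons are foreseen at NICA \cite{spd}.

Most of what is known about these PDFs comes from global fits \cite{jam,pv}, which rely on semi-inclusive DIS (SIDIS) and hence on fragmentation functions. DY processes involve no fragmentation. They also test the prediction \cite{collins02} that T-odd PDFs have opposite signs in DY and SIDIS. The COMPASS pion-beam data \cite{compass} favor this prediction \cite{peng}; the present status is reviewed in Ref.~\cite{chang}.

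The difficulty with the chiral-odd PDFs is that every term in the DY cross-section is a product of two unknown functions. Sissakian, Shevchenko, Nagaytsev and Ivanov \cite{ssni} proposed to divide the $q_T$ weighted single-spin asymmetry (SSA) in $pp$ collisions by the weighted $\cos2\phi$ coefficient $\hat k$:
\begin{equation}
\frac{h_{1u}(x_2)}{h_{1u}^{\perp(1)}(x_2)}\simeq
-8\,\frac{A_{UT}^{\sin(\phi+\phi_S)\frac{q_T}{M_N}}}{\hat k}\,\Big|_{x_1\ll x_2}.
\label{old}
\end{equation}
Here $x_2$ refers to the polarized proton, and the opposite limit gives the $\bar u$ ratio. Eq.~(\ref{old}) requires no fit. It is, however, a parton model relation which neglects the sea at large $x$, the strange quarks and the $d$ quarks.

The restriction to the parton model is removed by the Bessel weighting of Boer, Gamberg, Musch and Prokudin \cite{bgmp}, which we adopt. The sum over flavors remains. The methods of flavor separation known to us \cite{ssni,km,lms,zhang,ls} treat the deuteron as a free proton plus a free neutron, and corrections to this picture have been computed for the unpolarized cross-section within nuclear models \cite{ehlers,kp}. There is also a problem of normalization. As found in the fits \cite{zhang,ls}, the data are unchanged when the quark PDFs are multiplied and the antiquark PDFs divided by the same number $\omega$. In Ref.~\cite{ls} positivity restricts it only to $0.48<\omega<2.1$. Other questions of uniqueness for PDFs have recently been raised in Refs.~\cite{zacc,hann}.

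Here we treat the deuteron as an unknown isoscalar hadron. We will see that its cross-sections can then be used to project out everything except the isovector part of the proton. This gives the exact replacement (\ref{main}) for Eq.~(\ref{old}). We then show that no other flavor combination can be reached with the same assumptions, and that QCD evolution leaves only $\omega=\pm1$. To our knowledge these three results are new. They are analytical; no data analysis or simulation is performed.

\section{Weighted cross-sections for Drell-Yan processes with protons and deuterons}

We use the angles of Refs.~\cite{ssni,boer}. For the deuteron $x$ and $s$ are defined per nucleon, and its spin is averaged. At leading power the cross-section is \cite{boer,ams,book}
\begin{align}
\frac{d\sigma}{d\Omega\,dx_1dx_2\,d^2{\bf q}_T}=\frac{\alpha^2}{12Q^2}\Big\{
&(1+\cos^2\theta)\big[F_U+S_T\sin(\phi-\phi_S)F_S\big]\nonumber\\
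&+\sin^2\theta\big[\cos2\phi\,F_K-S_T\sin(\phi+\phi_S)F_T\big]+\dots\Big\},
\end{align}
where the dots stand for a further harmonic which we do not use. With $\hat{\bf q}={\bf q}_T/q_T$ and the proton mass $M$,
\begin{align}
F_U&={\cal C}[f_1f_1], &
F_K&={\cal C}\Big[\frac{2(\hat{\bf q}\cdot{\bf k}_1)(\hat{\bf q}\cdot{\bf k}_2)-{\bf k}_1\cdot{\bf k}_2}{M^2}\,h_1^\perp h_1^\perp\Big],\nonumber\\
F_S&={\cal C}\Big[\frac{\hat{\bf q}\cdot{\bf k}_2}{M}f_1f_{1T}^\perp\Big], &
F_T&={\cal C}\Big[\frac{\hat{\bf q}\cdot{\bf k}_1}{M}\,h_1^\perp h_1\Big].
\end{align}
The symbol ${\cal C}$ denotes the convolution at ${\bf k}_1+{\bf k}_2={\bf q}_T$, summed over the $q\bar q$ and $\bar qq$ channels of $n$ flavors with the hard factors $w_q=e_q^2[1+O(\alpha_s)]>0$.

Following Ref.~\cite{bgmp}, we fix a transverse distance $b\gg1/Q$ and form
\begin{align}
U&=\int d^2{\bf q}_T\,J_0(bq_T)F_U, & K&=\int d^2{\bf q}_T\,\frac{J_2(bq_T)}{(Mb)^2}F_K,\nonumber\\
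S&=\int d^2{\bf q}_T\,\frac{J_1(bq_T)}{Mb}F_S, & T&=\int d^2{\bf q}_T\,\frac{J_1(bq_T)}{Mb}F_T.
\end{align}
For any PDF $g(x,k^2)$ we put
\begin{equation}
\tilde g=\int d^2{\bf k}\,J_0(bk)\,g,\qquad
\tilde g^{(1)}=\int d^2{\bf k}\,\frac{kJ_1(bk)}{M^2b}\,g .
\end{equation}
Each Bessel function is an angular average of $e^{i{\bf b}\cdot{\bf q}_T}=e^{i{\bf b}\cdot{\bf k}_1}e^{i{\bf b}\cdot{\bf k}_2}$, and $\int d^2{\bf k}\,e^{i{\bf b}\cdot{\bf k}}\,{\bf k}\,g=iM^2{\bf b}\,\tilde g^{(1)}$. The convolutions therefore become products.

To write them, we collect the quark and antiquark PDFs of one type into a vector $a=(a_q;\bar a_q)$ with $2n$ components, and define the non-degenerate symmetric form
\begin{equation}
\la a,c\ra=\sum_q w_q\,(a_q\bar c_q+\bar a_qc_q).
\label{form}
\end{equation}
Let $B_H(x)$ be the vector of the functions $\tilde h_1^{\perp(1)}$ of hadron $H$, and $h(x)$ the vector of the functions $\tilde h_1$ of the proton. We abbreviate $B\equiv B_p$ and $D\equiv B_D$. Then
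\begin{equation}
K_{HH'}(x_1,x_2)=\la B_H(x_1),B_{H'}(x_2)\ra,\qquad
T_{Hp}(x_1,x_2)=\la B_H(x_1),h(x_2)\ra .
\label{fact}
\end{equation}
The equations for $U$ and $S$ follow from the replacement
\begin{equation}
K\to U,\qquad T\to S,\qquad \tilde h_1^{\perp(1)}\to\tilde f_1,\qquad
\tilde h_1\to\tilde f_{1T}^{\perp(1)}.
\label{repl}
\end{equation}
In the parton model, at $b\to0$, one has $\hat k=8K/U$ and the SSA of Eq.~(\ref{old}) equals $-T/U$. The right-hand side of Eq.~(\ref{old}) is thus $T_{pp}/K_{pp}$.

Eq.~(\ref{fact}) is the standard factorization formula, and we take it as given. It holds to all orders in $\alpha_s$, up to corrections that fall as powers of $1/Q$ at fixed $b$. The word ``exact'' below always has this meaning. The PDFs depend on the scales $\mu$ and $\zeta$, with $\zeta_1\zeta_2=Q^4$, through a factor common to all flavors and types of PDF \cite{book}. Ratios of two PDFs at the same $x$ and $b$ are therefore scale independent.

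We will combine different points $(x_1,x_2)$, so the vectors and the form must be the same at all of them. This can be arranged in two ways.

(i) All measurements are made at the same $Q$, by varying $s$. Then $\mu^2=\zeta_1=\zeta_2=Q^2$ everywhere. The values of the $w_q$ will not be needed to extract the ratios.

(ii) The energies are fixed and satisfy $s_{pp}s_{DD}=s_{pD}^2$. This is so for equal energies, and also in a collider in which each species keeps its beam momentum. One takes a common $\mu$, with $\zeta=x^2s_{pp}$ for the proton and $\zeta=x^2s_{DD}$ for the deuteron. After the data are divided by the known flavor independent hard factor,\footnote{In this variant we omit the terms in which the photon couples to a closed quark loop. They start at order $\alpha_s^3$ and are proportional to $\sum_qe_q$. Variant (i) includes them.} Eq.~(\ref{fact}) holds with $w_q=e_q^2$. The nonperturbative part of the evolution is not needed.

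\section{Estimations on the direct extraction in $pp$ collisions}

Let us first see how accurate Eq.~(\ref{old}) is. We set $w_u/w_d=4$ and keep only the $u$ and $d$ quarks at large $x_2$. Eq.~(\ref{fact}) gives
\begin{equation}
\frac{T_{pp}}{K_{pp}}=\frac{h_u}{B_u}\cdot\frac{4+r\,h_d/h_u}{4+r\,B_d/B_u},\qquad
r=\frac{\bar B_d(x_1)}{\bar B_u(x_1)},
\label{bias}
\end{equation}
with the quark PDFs taken at $x_2$. Eq.~(\ref{old}) replaces the second factor by unity.

In the model of Ref.~\cite{ssni} the coefficient $\hat k$ is a constant, so the extracted ratio divided by the true one can be read from columns A and C of Table~2 of that paper. At $Q^2=15$~GeV$^2$ it is $0.82$ for $x_1-x_2=-0.4$ and $0.96$ for $x_1-x_2=-0.8$. In the large-$N_c$ limit, on the other hand, $h_d=-h_u$, $B_d=B_u$ and $r=1$ \cite{pob}. The second factor in Eq.~(\ref{bias}) is then $3/5$, however small $x_1/x_2$ is.

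More $pp$ data cannot decide between such possibilities. Indeed, the form (\ref{form}) is invariant under
\begin{equation}
a_u\to a_u\cos\gamma+\tfrac12a_d\sin\gamma,\qquad
a_d\to a_d\cos\gamma-2a_u\sin\gamma,
\end{equation}
with the same rotation for antiquarks. If we apply it to $B$ and $h$, then $K_{pp}$ and $T_{pp}$ stay the same at all $x_1$, $x_2$ and $b$, while
\begin{equation}
\frac{h_u}{B_u}\to\frac{2h_u\cos\gamma+h_d\sin\gamma}{2B_u\cos\gamma+B_d\sin\gamma}.
\end{equation}
This takes every real value unless $h_uB_d=h_dB_u$. Thus the $pp$ cross-sections alone do not control the error of Eq.~(\ref{old}).\footnote{Here and below we ask what the photon-mediated cross-sections determine. Positivity bounds, or data on other processes, can restrict such transformations.}

\section{Transversity and T-odd PDFs via $pD$ and $DD$ collisions}

The only property of the deuteron that we use is charge symmetry,
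\begin{equation}
D_u=D_d,\qquad \bar D_u=\bar D_d .
\label{cs}
\end{equation}
It follows from zero isospin and is broken only by $m_d-m_u$ and by electromagnetism. Fermi motion, binding, shadowing and non-nucleonic components all respect it. We assume no relation between $D$ and $B$.

Put $W=w_u+w_d$, $w=w_uw_d/W$, and
\begin{equation}
a_3=a_u-a_d,\qquad a_0=(w_ua_u+w_da_d)/W,
\end{equation}
and likewise for antiquarks. The identity $w_ua_uc_u+w_da_dc_d=w\,a_3c_3+Wa_0c_0$ gives
\begin{equation}
\la a,c\ra=w\,(a_3\bar c_3+\bar a_3c_3)+W(a_0\bar c_0+\bar a_0c_0)
+\sum_{q\ne u,d}w_q\,(a_q\bar c_q+\bar a_qc_q).
\label{split}
\end{equation}
Let $I$ be the subspace $a_3=\bar a_3=0$, of dimension $2n-2$. By Eq.~(\ref{split}) every vector is an orthogonal sum $a=a^V+a^I$, where $a^I\in I$ and $a^V$ has only the coordinates $a_3$ and $\bar a_3$. By Eq.~(\ref{cs}), $D(y)\in I$ for every $y$.

Choose $m=2n-2$ values $y_1,\dots,y_m$ such that the measured matrix
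\begin{equation}
G_{ij}=K_{DD}(y_i,y_j)\qquad\mbox{has}\qquad\det G\ne0 .
\label{c1}
\end{equation}
We define the subtracted quantities (Schur complements)
\begin{align}
\cK(z,x)&=K_{pp}(z,x)-\sum_{i,j}K_{pD}(z,y_i)\,(G^{-1})_{ij}\,K_{Dp}(y_j,x),\nonumber\\
\cT(z,x)&=T_{pp}(z,x)-\sum_{i,j}K_{pD}(z,y_i)\,(G^{-1})_{ij}\,T_{Dp}(y_j,x).
\label{sub}
\end{align}
Since $G$ is the Gram matrix of the vectors $D(y_i)$, these vectors are linearly independent, and so they form a basis of $I$. Consider the map
\begin{equation}
\pi a=a-\sum_{i,j}\la a,D(y_i)\ra\,(G^{-1})_{ij}\,D(y_j).
\label{pi}
\end{equation}
It annihilates each $D(y_k)$, and hence all of $I$. It leaves $a^V$ unchanged, because $\la a^V,D(y_i)\ra=0$. Therefore $\pi a=a^V$. Now Eq.~(\ref{sub}) reads $\cK=\la\pi B(z),B(x)\ra$ and $\cT=\la\pi B(z),h(x)\ra$, so that
\begin{align}
\cK(z,x)&=w\,\big[\bar B_3(z)B_3(x)+B_3(z)\bar B_3(x)\big],\nonumber\\
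\cT(z,x)&=w\,\big[\bar B_3(z)h_3(x)+B_3(z)\bar h_3(x)\big].
\label{iso}
\end{align}
All deuteron PDFs have cancelled, together with all flavors other than $u$ and $d$.

It remains to separate the two terms in Eq.~(\ref{iso}) without neglecting either. Take two values $z_1,z_2$, write $\cK_{ij}=\cK(z_i,z_j)$, and require
\begin{equation}
\cK_{22}\ne0,\qquad \cK_{12}^2\ne\cK_{11}\cK_{22}.
\label{c2}
\end{equation}
By Eq.~(\ref{iso}), for any number $\xi$,
\begin{equation}
\cK_{11}-2\xi\cK_{12}+\xi^2\cK_{22}
=2w\,\big[B_3(z_1)-\xi B_3(z_2)\big]\big[\bar B_3(z_1)-\xi\bar B_3(z_2)\big].
\label{quad}
\end{equation}
The roots of this polynomial are $\rho=B_3(z_1)/B_3(z_2)$ and $\bar\rho=\bar B_3(z_1)/\bar B_3(z_2)$. They are finite and distinct by Eq.~(\ref{c2}), and the data give them as
\begin{equation}
\{\rho,\bar\rho\}=\frac{\cK_{12}\pm\sqrt{\cK_{12}^2-\cK_{11}\cK_{22}}}{\cK_{22}} .
\label{roots}
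\end{equation}
Each root removes one term of Eq.~(\ref{iso}):
\begin{align}
\cT(z_1,x)-\rho\,\cT(z_2,x)&=w\,(\bar\rho-\rho)\,\bar B_3(z_2)\,h_3(x),\nonumber\\
\cT(z_1,x)-\bar\rho\,\cT(z_2,x)&=w\,(\rho-\bar\rho)\,B_3(z_2)\,\bar h_3(x).
\label{filter}
\end{align}
The same equations hold with $\cT\to\cK$ and $h\to B$. Dividing one pair by the other, we arrive at the main result.

{\it If Eqs.~(\ref{fact}) and (\ref{cs}) hold and the data satisfy conditions (\ref{c1}) and (\ref{c2}), then at every $x$ where the denominator is nonzero}
\begin{equation}
\frac{\tilde h_{1u}(x,b)-\tilde h_{1d}(x,b)}
{\tilde h_{1u}^{\perp(1)}(x,b)-\tilde h_{1d}^{\perp(1)}(x,b)}
=\frac{\cT(z_1,x)-\rho\,\cT(z_2,x)}{\cK(z_1,x)-\rho\,\cK(z_2,x)} .
\label{main}
\end{equation}
{\it The root $\bar\rho$ gives the ratio for $\bar u-\bar d$. The replacement (\ref{repl}) gives the corresponding ratios of the Sivers and unpolarized PDFs.}

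Eq.~(\ref{fact}) is invariant under charge conjugation of all PDFs, so the data cannot tell which root belongs to the quarks. This single discrete choice must be made from outside. For instance, one expects $|\rho|>|\bar\rho|$ when $z_1$ is large and $z_2$ is small.

The conditions have a simple meaning. Points satisfying (\ref{c1}) exist if and only if the $2n-2$ deuteron PDFs are linearly independent functions of $x$. Points satisfying (\ref{c2}) exist if $B_3$ and $\bar B_3$ are not proportional and are both nonzero at some point. A condition of the second kind cannot be avoided: for $\bar B_3\equiv0$, Eq.~(\ref{split}) shows that $h_3$ enters neither $T_{pp}$ nor $T_{Dp}$.

Notice that no polarized deuteron is required. The left-hand side of Eq.~(\ref{main}) is scale independent and isovector, like the ratios computed on the lattice \cite{musch}. It is predicted to have the opposite sign in SIDIS.

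Let us now show that one cannot do better with the same assumptions. {\it For $n\ge3$, let $L$ be a fixed nonzero linear combination of quark and antiquark flavors. If $K_{HH'}$ and $T_{Hp}$ determine $L(h)/L(B)$ for an open set of PDFs obeying Eq.~(\ref{cs}), then $L$ is proportional to $u-d$ or to $\bar u-\bar d$.}

To prove this, note that two families of transformations preserve both the form (\ref{split}) and the subspace $I$. The first consists of the rotations of the $n-1$ coordinates $(\sqrt W a_0,\sqrt{w_s}\,a_s,\dots)$, applied equally to antiquarks. The second is $a_3\to\omega a_3$, $\bar a_3\to\bar a_3/\omega$. When applied to $B$, $D$ and $h$ together, they change neither the data nor Eq.~(\ref{cs}). For each of their generators $X$ we must therefore have
\begin{equation}
L(Xh)\,L(B)=L(h)\,L(XB).
\end{equation}
This polynomial equation holds on an open set of pairs $(h,B)$, hence identically, and so $LX=\kappa L$ with a real $\kappa$. The generators of rotations are antisymmetric, which forces $\kappa=0$ for them. In $n-1\ge2$ dimensions only the zero vector is annihilated by all such generators. Thus $L(a)=c\,a_3+\bar c\,\bar a_3$. The generator of the second family then gives $c=\kappa c$ and $-\bar c=\kappa\bar c$, so $c\,\bar c=0$, as stated.

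We close this section with three variants of Eq.~(\ref{main}) that demand less of an experiment.

{\it Proton beam only.} Suppose that the matrix $N_{kl}=K_{pp}(x_k,x_l)$ is invertible for some $2n$ points $x_k$. The vectors $B(x_k)$ then form a basis of the whole space, and
\begin{equation}
\la a,c\ra=\sum_{k,l}\la a,B(x_k)\ra\,(N^{-1})_{kl}\,\la B(x_l),c\ra .
\end{equation}
With $a=D(y)$ and $c=D(y')$ or $c=h(x)$, this expresses $K_{DD}$ and $T_{Dp}$ through $K_{pp}$, $K_{pD}$ and $T_{pp}$. An unpolarized proton beam on $p$, $D$ and $p^\uparrow$ targets is then sufficient.

{\it Fewer deuteron points.} For $m<2n-2$ and invertible $G$, the map (\ref{pi}) is still an orthogonal projector, and $\pi a=a^V+\pi a^I$. The right-hand sides of Eq.~(\ref{iso}) acquire the terms
\begin{equation}
\la\pi B^I(z),\pi B^I(x)\ra\qquad\mbox{and}\qquad\la\pi B^I(z),\pi h^I(x)\ra .
\label{rest}
\end{equation}
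Take $m=2$, with the pairs $(D_0,\bar D_0)$ at $y_1$ and $y_2$ linearly independent, and let the strange and heavier PDFs be of order $\varepsilon$. Then $B^I$ and $h^I$ differ from combinations of $D(y_1)$ and $D(y_2)$ by $O(\varepsilon)$. The terms (\ref{rest}) are thus $O(\varepsilon^2)$, whatever the nuclear effects.

{\it Limiting kinematics.} Let $x_1\ll x_2$, and keep only the $u$ and $d$ quarks at $x_2$. This is the first of the two approximations of Ref.~\cite{ssni}; we do not make the second, the neglect of $d$. With barred functions at $x_1$ and unbarred ones at $x_2$, Eq.~(\ref{split}) gives
\begin{align}
K_{pp}&=w\bar B_3B_3+W\bar B_0B_0, & K_{Dp}&=W\bar D_0B_0, & K_{pD}&=W\bar B_0D_0,\nonumber\\
T_{pp}&=w\bar B_3h_3+W\bar B_0h_0, & T_{Dp}&=W\bar D_0h_0, & K_{DD}&=W\bar D_0D_0 .
\end{align}
Hence, if the denominator on the right is nonzero,
\begin{equation}
\frac{h_3(x_2)}{B_3(x_2)}\simeq
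\frac{T_{pp}K_{DD}-T_{Dp}K_{pD}}{K_{pp}K_{DD}-K_{Dp}K_{pD}}\,\Big|_{x_1\ll x_2},
\label{onebin}
\end{equation}
where all six quantities belong to one bin $(x_1,x_2)$. For $x_1\gg x_2$ the same expression gives $\bar h_3/\bar B_3$. Eq.~(\ref{onebin}) is free both of the bias (\ref{bias}) and of nuclear corrections.

\section{Normalization of transversity and Boer-Mulders PDFs}

Let us now pass from the ratio to the PDFs themselves. Denote $\lambda(b)=\bar B_3(z_2)$. Since $\cK_{22}=2wB_3(z_2)\bar B_3(z_2)$, Eq.~(\ref{filter}) yields the measured functions
\begin{equation}
\frac{\cT(z_1,x)-\rho\,\cT(z_2,x)}{w\,(\bar\rho-\rho)}=\lambda\,h_3(x),\qquad
\frac{2\,[\cT(z_1,x)-\bar\rho\,\cT(z_2,x)]}{(\rho-\bar\rho)\,\cK_{22}}=\frac{\bar h_3(x)}{\lambda}.
\label{g}
\end{equation}
With $\cK$ in place of $\cT$ one obtains $\lambda B_3$ and $\bar B_3/\lambda$. So one number remains unknown at each $b$. This is the ambiguity of Refs.~\cite{zhang,ls}, except that without a parametrization it is an arbitrary function of $b$.

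Consider the region $\Lambda_{QCD}\ll1/b\ll Q$, with powers of $b\Lambda_{QCD}$ neglected. Put $\mu_b=2e^{-\gamma_E}/b$, $t=\ln\mu_b^2$ and $a_s=\alpha_s(\mu_b)/2\pi$. Let $\eta(x,t)$ and $\bar\eta(x,t)$ be the values of $h_3$ and $\bar h_3$ at $\mu^2=\zeta=\mu_b^2$. The factor that takes a PDF to these scales is perturbative here. Applying it to Eq.~(\ref{g}), we obtain from the data
\begin{equation}
g=\lambda\eta,\qquad\bar g=\bar\eta/\lambda .
\end{equation}

We use two published results. First, the collinear transversities $h_1^\pm=h_{1q}\pm h_{1\bar q}$ evolve without flavor mixing, with the kernels $P^\pm=P_{qq}\pm P_{q\bar q}$. Here $P_{q\bar q}=a_s^2P^{(1)}_{q\bar q}+O(a_s^3)$, and Eq.~(44) of Ref.~\cite{vog} gives for $N_c=3$
\begin{equation}
P^{(1)}_{q\bar q}(x)=\frac29\Big[1-x+\frac{4x}{1+x}S_2(x)\Big],\qquad
S_2(x)=\int_{x/(1+x)}^{1/(1+x)}\frac{dv}{v}\ln\frac{1-v}{v}.
\label{kernel}
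\end{equation}
The interval of integration is symmetric under $v\to1-v$, and the symmetrized integrand $\frac12\big(\frac1v-\frac1{1-v}\big)\ln\frac{1-v}{v}$ is non-negative. So the kernel (\ref{kernel}) is strictly positive for $0<x<1$. It is also bounded. Second,
\begin{equation}
\eta\pm\bar\eta=C^\pm\otimes(h^\pm_{1u}-h^\pm_{1d})(\mu_b),
\label{ope}
\end{equation}
where $\otimes$ is the Mellin convolution, $C^\pm=\delta(1-x)+O(a_s)$ depend on $t$ only through $a_s$, and $C^+-C^-=O(a_s^2)$ \cite{gsv}.

Differentiating Eq.~(\ref{ope}), we see that $\eta\pm\bar\eta$ evolve with the kernels $P^\pm+\partial_tC^\pm\otimes(C^\pm)^{-1}$. Since $\partial_ta_s=O(a_s^2)$, the second term distinguishes the two signs only at order $a_s^3$. At two-loop accuracy, therefore,
\begin{equation}
\partial_t\eta=\cP\otimes\eta+\cQ\otimes\bar\eta,\qquad
\partial_t\bar\eta=\cP\otimes\bar\eta+\cQ\otimes\eta,\qquad
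\cQ=a_s^2P^{(1)}_{q\bar q},
\label{evol}
\end{equation}
with a known kernel $\cP$ whose form will not matter. These equations close on any range $x_0\le x<1$, so the small-$x$ region is not needed.

We claim the following. {\it Let $(\eta,\bar\eta)$ and $(\omega\eta,\bar\eta/\omega)$, with $\omega=\omega(t)$, both solve Eq.~(\ref{evol}) for $x_0\le x<1$ and $t$ in an interval. Let $\eta$ and $\bar\eta$ be integrable in $x$ and, at each $t$, not both zero. Then $\omega=\pm1$.}

Indeed, $\omega$ is differentiable because both solutions are. Put $\ell=\omega^{-1}d\omega/dt$. When the equations for the two solutions are compared, $\cP$ cancels and we get
\begin{equation}
\ell\,\eta=(\omega^{-2}-1)\,\cQ\otimes\bar\eta,\qquad
\ell\,\bar\eta=(1-\omega^2)\,\cQ\otimes\eta .
\label{diff}
\end{equation}
Suppose that $\omega^2\ne1$ at some $t$, and fix this $t$. There are two cases.

If $\ell\ne0$, introduce the norms $\|F\|_j=\int_{x_0}^1dx\,x^{j-1}|F(x)|$. They obey $\|\cQ\otimes F\|_j\le\|\cQ\|_j\|F\|_j$. Eq.~(\ref{diff}) then gives
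\begin{equation}
\|\eta\|_j\le\ell^{-2}\,(\omega-\omega^{-1})^2\,\|\cQ\|_j^2\,\|\eta\|_j .
\end{equation}
As $\cQ$ is bounded, $\|\cQ\|_j\to0$ for $j\to\infty$. Hence $\eta=0$, and then $\bar\eta=0$ by Eq.~(\ref{diff}).

If $\ell=0$, then $\cQ\otimes\eta=\cQ\otimes\bar\eta=0$. In the variable $\ln(1/x)$ these are ordinary convolutions on an interval $(0,Y)$, with $Y=\ln(1/x_0)$. Titchmarsh's theorem \cite{titch} states that if the convolution of two integrable functions vanishes on $(0,Y)$, then they vanish almost everywhere on intervals $(0,Y_1)$ and $(0,Y_2)$ with $Y_1+Y_2\ge Y$. For the strictly positive function $\cQ$ we have $Y_1=0$. So again $\eta=\bar\eta=0$.

Both cases contradict the hypothesis, which proves the claim.

Now take two sets of PDFs, continuous in $b$, that obey Eqs.~(\ref{cs}) and (\ref{evol}) and give the same data. Assume that conditions (\ref{c1}) and (\ref{c2}) hold on an interval of $b$. The two sets have the same roots (\ref{roots}). These never coincide, so by continuity their labels agree on the whole interval, after a charge conjugation if necessary. By Eq.~(\ref{g}) the isovector PDFs of the two sets then differ only by a factor $\omega(t)$, and the claim applies. Inverting $C^\pm$ in Eq.~(\ref{ope}), we obtain the following conclusion.

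{\it Unless the functions (\ref{g}) both vanish, the processes (\ref{proc}) determine the collinear $h_{1u}-h_{1d}$ and $h_{1\bar u}-h_{1\bar d}$ for $x\ge x_0$, and the isovector Boer-Mulders PDFs at small $b$, up to a common sign and charge conjugation.}

These two operations are exact symmetries of Eqs.~(\ref{fact}) and (\ref{evol}), so they cannot be removed. Neither changes the modulus of the isovector tensor charge, which is therefore fixed in the limit $x_0\to0$.

One can also write $\lambda$ explicitly. By Eq.~(\ref{evol}), the measured function $E=\partial_t\bar g-\cP\otimes\bar g$ equals $\lambda^{-2}\cQ\otimes g-\bar g\,\partial_t\ln|\lambda|$. Eliminating the last term between two points $x$ and $x'$ gives
\begin{equation}
\lambda^2=\frac{\bar g(x')\,(\cQ\otimes g)(x)-\bar g(x)\,(\cQ\otimes g)(x')}
{\bar g(x')\,E(x)-\bar g(x)\,E(x')},
\label{lam}
\end{equation}
provided that the numerator is nonzero.

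\section{Separation of $u$ and $d$ quarks}

By Section 4, the individual light flavors require one more input. Any of the following three is enough. The first two are weaker than what is assumed for the deuteron in Ref.~\cite{ssni}, where strange quarks are neglected and $D=p+n$ is imposed at all $x$.

{\it No strange quarks, arbitrary deuteron.} For $n=2$, $K_{DD}$ and $T_{Dp}$ have the form (\ref{iso}) with $w,B_3,h_3$ replaced by $W,D_0,h_0$. Under the analogue of condition (\ref{c2}), the steps from Eq.~(\ref{quad}) to the end of Section 5 then give $h_0$ and $\bar h_0$ at small $b$. Hence $h_u=h_0+w_dh_3/W$, $h_d=h_0-w_uh_3/W$ and their antiquark partners are fixed up to two signs and two conjugations.

{\it Arbitrary strange quarks, $D=p+n$ at the two points $z_1,z_2$.} Take equal scales for the proton and the deuteron. At these points the vector $2B-D$ has the $u$ and $d$ components $B_3$ and $-B_3$, the same for antiquarks, and no others. For $\Delta=2T_{pp}-T_{Dp}$ we get
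\begin{equation}
\Delta(z_1,x)-\rho\,\Delta(z_2,x)=(\bar\rho-\rho)\,\lambda\,\big[w_uh_u(x)-w_dh_d(x)\big].
\label{ia}
\end{equation}
As $w_u\ne w_d$, Eqs.~(\ref{g}) and (\ref{ia}) give $\lambda h_u$ and $\lambda h_d$. The same steps with $K$ in place of $T$, and with the other root, give $h_q/B_q$ for $u$, $d$, $\bar u$ and $\bar d$ separately, at any $b$.

{\it Neither assumption, but SSA at the $Z$ pole.} There the $\sin(\phi+\phi_S)$ term has other weights $w'_q$. For pure $Z$ exchange they are proportional to $g_{Vq}^2-g_{Aq}^2$ \cite{boer}, so that $w'_u/w'_d\simeq1.6$ instead of 4. In variant (i) the evolution to $M_Z$ is a common factor, known at small $b$, which we include in $w'_q$. The vector $\beta=\pi[B(z_1)-\rho B(z_2)]$ is a known combination of the $B(z_i)$ and $D(y_j)$, and its only nonzero coordinate is $\bar\beta_3=(\bar\rho-\rho)\lambda$. The same combination of $T_{pp}$ and $T_{Dp}$ at the pole equals
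\begin{equation}
\la\beta,h(x)\ra'=w\,(\bar\rho-\rho)\,\lambda\,
\Big[\frac{w'_u}{w_u}\,h_u(x)-\frac{w'_d}{w_d}\,h_d(x)\Big].
\end{equation}
Together with Eq.~(\ref{g}), this again gives $\lambda h_u$ and $\lambda h_d$. The other root gives the antiquarks.

\section{Remarks on the feasibility}

For three flavors, Eq.~(\ref{main}) uses 21 unpolarized reference values: ten of $K_{DD}$, eight of $K_{pD}$ and three of $K_{pp}$. Each $x$ adds six values of $K$ and six of $T$. Their errors propagate in an elementary way. With $c_i=\sum_j(G^{-1})_{ij}K_{Dp}(y_j,z)$ and $d_i=\sum_j(G^{-1})_{ij}T_{Dp}(y_j,x)$, Eqs.~(\ref{sub}) and (\ref{quad}) give
\begin{align}
\delta\cT&=\delta T_{pp}-\sum_i\big[c_i\,\delta T_{Dp}(y_i,x)+d_i\,\delta K_{pD}(z,y_i)\big]
+\sum_{i,j}c_i\,\delta G_{ij}\,d_j,\nonumber\\
\delta\rho&=\frac{\delta\cK_{11}-2\rho\,\delta\cK_{12}+\rho^2\,\delta\cK_{22}}{(\bar\rho-\rho)\,\cK_{22}} .
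\end{align}
The points $z_1$ and $z_2$ should thus be chosen so that the roots are well separated. If the strange PDFs are small, $G$ is nearly singular for $m=4$, and the variant with $m=2$ is preferable.

The exactness is paid for in statistics. An azimuthal amplitude measured with $10^5$ events has an error of about $(2/10^5)^{1/2}\simeq0.45\%$, while the $\cos2\phi$ asymmetry with proton beams is at most a few percent \cite{e866}. The subtraction (\ref{sub}) reduces the signal further. The samples of 50--100K events considered in Ref.~\cite{ssni} will therefore not suffice for Eq.~(\ref{main}). The Sivers version of Eq.~(\ref{onebin}) looks the most accessible, since its subtraction coefficient and its denominator contain only angle-integrated unpolarized cross-sections.

The result of Section 5 is a statement of uniqueness, and we do not expect Eq.~(\ref{lam}) to be usable soon. For $\alpha_s=0.3$ the prefactor of $\cQ$ is only $5\cdot10^{-4}$. In practice $\lambda$ would be fixed by one external number, such as a lattice value of the isovector transversity. At nonperturbative $b$ the argument of Section 5 does not apply, and Eq.~(\ref{fact}) leaves $\lambda(b)$ free.

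Finally, power corrections and charge symmetry violation are outside our assumptions, and they propagate through the subtraction like any other error. In particular, the perturbative $\cos2\phi$ term is sizable at fixed-target energies \cite{chang} and would have to be removed from $K$.

\section{Conclusion}

{\it In summary}, we have found what the unpolarized and single-polarized DY processes with protons and deuterons determine when nothing is assumed about the deuteron beyond charge symmetry. The approximate relation (\ref{old}) is replaced by Eq.~(\ref{main}), which gives the isovector ratio of transversity to the Boer-Mulders PDF, for quarks and antiquarks separately. It holds at leading power to all orders in $\alpha_s$, at any $x$, for any number of flavors and for arbitrary nuclear effects. The Sivers PDF is treated in the same way. In the limiting kinematics the formula reduces to the one-bin expression (\ref{onebin}).

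With three or more flavors, $u-d$ and $\bar u-\bar d$ are the only combinations for which these cross-sections fix the ratio. One further input, for which we gave three choices, separates $u$ from $d$.

The continuous freedom in the relative normalization of quarks and antiquarks, which limits the existing fits of $pp$ and $pD$ data, is not a symmetry of two-loop QCD. In principle, therefore, these DY processes determine the isovector transversity and the modulus of the isovector tensor charge, without fragmentation functions, a second polarized beam or a nuclear model.

\begin{thebibliography}{99}
\bibitem{e866} L.~Y.~Zhu et al. (E866/NuSea), Phys. Rev. Lett. {\bf 99} (2007) 082301; {\bf 102} (2009) 182001.
\bibitem{seaquest} K.~Nagai et al., arXiv:2601.16410.
\bibitem{spd} A.~Guskov (for the SPD collaboration), arXiv:2601.22304.
\bibitem{jam} L.~Gamberg et al. (JAM), arXiv:2205.00999.
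\bibitem{pv} G.~Portela, A.~Vladimirov, arXiv:2607.01866.
\bibitem{collins02} J.~C.~Collins, Phys. Lett. B {\bf 536} (2002) 43.
\bibitem{compass} COMPASS collaboration, Phys. Rev. Lett. {\bf 133} (2024) 071902.
\bibitem{peng} J.-C.~Peng, M.-X.~Liu, G.~Xu, arXiv:2512.12955.
\bibitem{chang} W.-C.~Chang, arXiv:2609.16883.
\bibitem{ssni} A.~Sissakian, O.~Shevchenko, A.~Nagaytsev, O.~Ivanov, arXiv:0807.2480.
\bibitem{bgmp} D.~Boer, L.~Gamberg, B.~Musch, A.~Prokudin, arXiv:1107.5294.
\bibitem{km} S.~Kumano, M.~Miyama, hep-ph/9909432.
\bibitem{lms} Z.~Lu, B.-Q.~Ma, I.~Schmidt, Phys. Lett. B {\bf 639} (2006) 494.
\bibitem{zhang} B.~Zhang, Z.~Lu, B.-Q.~Ma, I.~Schmidt, Phys. Rev. D {\bf 77} (2008) 054011.
\bibitem{ls} Z.~Lu, I.~Schmidt, Phys. Rev. D {\bf 81} (2010) 034023.
\bibitem{ehlers} P.~J.~Ehlers, A.~Accardi, L.~T.~Brady, W.~Melnitchouk, arXiv:1405.2039.
\bibitem{kp} S.~A.~Kulagin, R.~Petti, arXiv:1405.2529.
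\bibitem{zacc} M.~Zaccheddu et al., arXiv:2605.06606.
\bibitem{hann} H.~H\"anninen, arXiv:2609.11896.
\bibitem{boer} D.~Boer, Phys. Rev. D {\bf 60} (1999) 014012.
\bibitem{ams} S.~Arnold, A.~Metz, M.~Schlegel, Phys. Rev. D {\bf 79} (2009) 034005.
\bibitem{book} J.~C.~Collins, {\it Foundations of Perturbative QCD} (Cambridge University Press, 2011); R.~Boussarie et al., {\it TMD Handbook}, arXiv:2304.03302.
\bibitem{pob} P.~V.~Pobylitsa, hep-ph/0301236.
\bibitem{musch} B.~U.~Musch, Ph.~H\"agler, M.~Engelhardt, J.~W.~Negele, A.~Sch\"afer, Phys. Rev. D {\bf 85} (2012) 094510.
\bibitem{vog} W.~Vogelsang, hep-ph/9706511. See also S.~Kumano, M.~Miyama, Phys. Rev. D {\bf 56} (1997) 2504; A.~Hayashigaki, Y.~Kanazawa, Y.~Koike, Phys. Rev. D {\bf 56} (1997) 7350.
\bibitem{gsv} D.~Gutierrez-Reyes, I.~Scimemi, A.~Vladimirov, arXiv:1805.07243. For the next order see Y.~J.~Zhu, arXiv:2509.17568.
\bibitem{titch} E.~C.~Titchmarsh, Proc. London Math. Soc. (2) {\bf 25} (1926) 283.
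\end{thebibliography}

\end{document}
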